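\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\mathrm{v}_0}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[The error in the quenched CLT]{Exact asymptotics of the error in the quenched central limit theorem for one-dimensional random walks in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_n$ be the Kolmogorov distance between the normal law and the standardized quenched law of the hitting time of $n$ for a one-dimensional random walk in an i.i.d.\ environment. We show that $\Delta_n$ is asymptotic to an explicit function of the quenched variance and third cumulant. When the tail exponent $\kappa$ lies in $(2,3)$, we deduce that $n^{3/2-3/\kappa}\Delta_n$ converges in distribution to an explicit positive $\kappa/3$-stable law. This proves a conjecture of Ahn and Peterson. We also find the exact almost sure upper and lower envelopes, describe what happens without the usual technical assumptions, and give exact asymptotics for $\kappa=2$ and $\kappa\ge3$. Finally, we determine the optimal almost sure polynomial rate in the quenched CLT for the position of the walk.
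\end{abstract}

\maketitle

\section{Introduction}

A transient one-dimensional random walk in a random environment (RWRE) is delayed by traps, that is, by stretches where the local drift points backwards. Strong traps produce stable limit laws \cite{KKS}. With weaker traps a central limit theorem (CLT) holds in almost every environment \cite{Alili,Goldsheid,Thesis}, but the traps can still slow down the convergence. Ahn and Peterson \cite{AP1,AP2} identified the polynomial order of the error for hitting times, using the Berry--Esseen inequality for the upper bound and Stein's method for the lower bound. These bounds have different constants, so they do not determine the asymptotics of the error. In this paper we replace both bounds by one expansion and work out its consequences.

\subsection{The model and earlier results}

Given an environment $\w=(\w_x)_{x\in\Z}\in(0,1)^\Z$, let $P_\w^z$ be the \emph{quenched} law of the Markov chain $(X_t)_{t\ge0}$ that starts at $z$ and steps from $x$ to $x+1$ with probability $\w_x$, and to $x-1$ otherwise. We omit $z$ when it is $0$. The environment has law $P$, with expectation $E$. Put
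\[
T_n=\inf\{t\ge0:X_t=n\},\qquad \rho_x=\frac{1-\w_x}{\w_x},\qquad \kappa=\sup\{p>0:E[\rho_0^p]<1\}.
\]

\begin{asm}\label{A1} The variables $\w_x$ are i.i.d.\ under $P$. \end{asm}
\begin{asm}\label{A2} $E[\rho_0^2]<1$. \end{asm}

Our main object is the error
\[
\Delta_n=\|F_{n,\w}-\Phi\|_\infty,\qquad F_{n,\w}(x)=P_\w\Big(\frac{T_n-E_\w[T_n]}{s_n}\le x\Big),\qquad s_n^2=\Var_\w(T_n),
\]
where $\Phi$ is the standard normal distribution function. Under Assumptions \ref{A1} and \ref{A2} we have, almost surely, $s_n^2/n\to\sigma^2:=E[\Var_\w(T_1)]\in(0,\infty)$ and $\Delta_n\to0$. It was shown in \cite{AP1} that almost surely $\Delta_n=O(n^{-1/2})$ if $\kappa>3$, and $\Delta_n=o(n^{3/\kappa-3/2+\e})$ for all $\e>0$ if $\kappa\in(2,3]$.

The sharpest previous results need more. We say that $\log\rho_0$ is \emph{lattice} if it is supported on $d\Z$ for some $d>0$, and we call the largest such $d$ its span.

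\begin{asm}\label{A3} $\kappa<\infty$, $E[\rho_0^\kappa]=1$, and $m:=E[\rho_0^\kappa\log\rho_0]<\infty$. \end{asm}

\begin{thm}[\cite{AP2}]\label{th:AP}
Let Assumptions \ref{A1}--\ref{A3} hold, with $\log\rho_0$ non-lattice. If $\kappa\in(2,3)$, then $n^{3/2-3/\kappa}\Delta_n$ almost surely has lower limit $0$ and upper limit $\infty$. If $\kappa=3$, then $\sqrt n\,\Delta_n/\log n$ lies between two positive constants with probability tending to $1$.
\end{thm}

Three questions are raised in \cite{AP2}. First, it is conjectured that for $\kappa\in(2,3)$ the sequence $n^{3/2-3/\kappa}\Delta_n$ has a non-degenerate limit in distribution on $(0,\infty)$. Second, it is suggested that the technical assumptions are not needed. The third question concerns the position of the walk. Let $\vp=1/E[E_\w[T_1]]$, let $Z_n=\vp E_\w[T_{\fl{n\vp}}]-\fl{n\vp}$, and put
\[
G_{n,\w}(x)=P_\w\Big(\frac{X_n-n\vp+Z_n}{\sigma\vp^{3/2}\sqrt n}\le x\Big).
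\]
By \cite{AP1}, if $\kappa>2$ then $\|G_{n,\w}-\Phi\|_\infty=o(n^{-1/4+1/(2\kappa)+\e})$ almost surely. The question is whether this exponent is optimal.

\subsection{Main results}

Let $W=\sum_{j\ge0}\rho_0\cdots\rho_j$, and define
\[
\alpha=\frac\kappa3,\qquad D(z)=E[(1+W)^z-W^z],\qquad \Lambda=\frac{D(\kappa)^2}{\kappa m},\qquad c_*=\frac{8}{3\sqrt{2\pi}\,\sigma^3}.
\]
For $\alpha\in(0,1)$, let $\mathcal S_\alpha$ be the positive stable variable with $E[e^{-\theta\mathcal S_\alpha}]=e^{-\theta^\alpha}$. Our first result proves the conjecture.

\begin{thm}\label{th:stable}
Let Assumptions \ref{A1}--\ref{A3} hold, with $\kappa\in(2,3)$ and $\log\rho_0$ non-lattice. Then, under $P$,
\[
n^{\frac32-\frac3\kappa}\Delta_n\Longrightarrow c_*\big(\Lambda\Gamma(1-\alpha)\big)^{1/\alpha}\mathcal S_\alpha .
\]
\end{thm}

To include lattice laws, suppose that Assumption \ref{A3} holds with $\kappa<3$. Let $\mathcal Z=\{\kappa\}$ in the non-lattice case, and $\mathcal Z=\kappa+(2\pi i/d)\Z$ if the span is $d$. Put
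\begin{equation}\label{Psi}
\Psi(\theta)=\frac1m\sum_{z\in\mathcal Z}\frac{D(z)^2\,\Gamma(1-z/3)}{z}\,\theta^{z/3},\qquad Q(x)=e^{-\alpha x}\Psi(e^x).
\end{equation}
The function $Q$ is smooth, periodic and positive (Lemma \ref{lem:psi}). In the non-lattice case it is the constant $\Lambda\Gamma(1-\alpha)$. The next result gives the exact size of the oscillations in Theorem \ref{th:AP}.

\begin{thm}\label{th:as}
Let Assumptions \ref{A1}--\ref{A3} hold with $\kappa\in(2,3)$.
\begin{enumerate}
\item For every positive nondecreasing sequence $(b_n)$, almost surely,
\[
\limsup_{n\to\infty}\frac{n^{3/2}\Delta_n}{b_n}=\begin{cases}0&\text{if }\sum_n b_n^{-\alpha}<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\item Almost surely,
\[
\liminf_{n\to\infty}n^{\frac32-\frac3\kappa}(\log\log n)^{\frac3\kappa-1}\Delta_n=c_*\,\alpha(1-\alpha)^{\frac1\alpha-1}(\min Q)^{1/\alpha}.
\]
\end{enumerate}
\end{thm}

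We always have $E[\rho_0^\kappa]\le1$ by Fatou's lemma, so the following theorem covers all remaining laws with $\kappa\in(2,3)$.

\begin{thm}\label{th:general}
Let Assumption \ref{A1} hold with $\kappa\in(2,3)$, and put $\Delta_n^*=n^{3/2-3/\kappa}\Delta_n$.
\begin{enumerate}
\item If $E[\rho_0^\kappa]<1$, then $\Delta_n^*\to0$ almost surely.
\item If $E[\rho_0^\kappa]=1$, then $\liminf\Delta_n^*=0$ and $\limsup\Delta_n^*=\infty$ almost surely.
\item If $E[\rho_0^\kappa]=1$ and $m=\infty$, then $\Delta_n^*\to0$ in probability.
\item If Assumption \ref{A3} holds and $\log\rho_0$ is lattice, then $(\Delta_n^*)$ is tight in $(0,\infty)$ and
\[
E[e^{-\theta\Delta_n^*/c_*}]=\exp\{-n\Psi(\theta n^{-1/\alpha})\}+o(1),\qquad\theta>0.
\]
The sequence converges in distribution if and only if $D(z)=0$ for all $z\in\mathcal Z\setminus\{\kappa\}$. This condition fails for some laws with two-point support.
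\end{enumerate}
\end{thm}

\begin{rem}
The equality $E[\rho_0^\kappa]=1$ is not listed among the assumptions of \cite{AP2}, but it is needed for the tail estimates used there. Part (1) shows that it cannot be omitted, and part (2) shows that nothing else is needed for the oscillation. Cases (1) and (3) both occur: take a suitable multiple of a variable with tail asymptotic to $x^{-\kappa}(\log x)^{-2}$.
\end{rem}

We also obtain exact asymptotics for the other values of $\kappa\ge2$. At $\kappa=2$ the quenched CLT is known to hold in probability \cite{DG}, and the limit law of the error turns out to be universal.

\begin{thm}\label{th:other}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item Under Assumption \ref{A2}, let $\gamma=E\big[E_\w[(T_1-E_\w[T_1])^3]\big]\in(0,\infty]$. Then
\[
\lim_{n\to\infty}\sqrt n\,\Delta_n=\frac{\gamma+6\sigma^2}{6\sqrt{2\pi}\,\sigma^3}\qquad\text{almost surely},
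\]
and $\gamma<\infty$ if and only if $E[\rho_0^3]<1$.
\item If Assumption \ref{A3} holds with $\kappa=3$, then $\sqrt n\,\Delta_n/\log n\to c_*\Lambda$ in probability. Almost surely, this sequence has lower limit $c_*\Lambda$ and upper limit $\infty$.
\item If Assumption \ref{A3} holds with $\kappa=2$ and $\log\rho_0$ is non-lattice, then
\[
(\log n)^{3/2}\Delta_n\Longrightarrow\frac{\Gamma(1/3)^{3/2}}{3\sqrt{2\pi}}\,\mathcal S_{2/3}.
\]
\end{enumerate}
\end{thm}

The next theorem answers the third question. For $\kappa\le4$ the true exponent is twice the one in \cite{AP1}.

\begin{thm}\label{th:position}
Let Assumption \ref{A1} hold, with $\kappa\in(2,\infty]$ and $\rho_0$ not constant. Then
\[
\limsup_{n\to\infty}\frac{\log\|G_{n,\w}-\Phi\|_\infty}{\log n}=-\min\Big\{\frac14,\ \frac12-\frac1\kappa\Big\}\qquad\text{almost surely}.
\]
\end{thm}

The results on hitting times rest on an expansion in a fixed environment, which need not be random. Let $\varphi=\Phi'$, let $\{x\}$ be the fractional part of $x$, and put
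\[
K_n=E_\w[(T_n-E_\w[T_n])^3],\qquad\lambda_n=K_n/s_n^3,\qquad L=\sup\{t\ge0:X_t\le0\}.
\]

\begin{thm}\label{th:edge}
Let $\w$ be any environment with $E_\w[L^3]\le A<\infty$. Then $\lambda_n\ge2/s_n$, and
\begin{equation}\label{edge}
F_{n,\w}(x)-\Phi(x)=\varphi(x)\left[\frac{\lambda_n}6(1-x^2)+\frac1{s_n}\Big(1-2\Big\{\frac{E_\w[T_n]+s_nx-n}2\Big\}\Big)\right]+O(\lambda_n^{4/3})
\end{equation}
uniformly in $n\ge1$ and $x\in\R$. The implied constant depends only on $A$. Consequently,
\begin{equation}\label{exact}
\Delta_n=\frac1{\sqrt{2\pi}}\Big(\frac{\lambda_n}6+\frac1{s_n}\Big)+O(\lambda_n^{4/3}).
\end{equation}
\end{thm}

\subsection{Discussion and open questions}

The form of \eqref{edge} is that of Esseen's expansion for i.i.d.\ lattice variables \cite{Esseen}, and we use the polygonal smoothing of \cite[XVI.4]{Feller}. The point is that the error is controlled by $\lambda_n$ alone, even when one trap supplies most of $K_n$. This comes from the classical representation of birth-and-death passage times as sums of independent exponential or geometric variables \cite{KM,Fill}.

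Traps behave like independent exponential variables whose means form a Poisson process \cite{PS,DG,ESTZ}. This picture predicts a stable limit for $K_n$. It also predicts our constant, since $2^\kappa\Lambda$ is the intensity computed in \cite{ESTZ} for $\kappa<2$. We do not use these results, which assume a non-lattice law. Instead we approximate $K_n$ by an explicit stationary sum and estimate its Laplace transform with a polynomial error. The telescoping in that estimate is in the spirit of \cite{BJMW}. The renewal computation that follows is Goldie's method \cite{Goldie}, whose lattice version is treated in \cite{Grin,Kevei}. For i.i.d.\ sums, the analogues of Theorem \ref{th:as} go back to \cite{Feller46,FP}.

Some questions remain. We do not know whether any lattice law satisfies the condition in Theorem \ref{th:general}(4). In cases (1) and (3) of that theorem we do not identify the correct normalization. For the position we find the exponent, but not a limit law for the error.

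\section{Notation and preliminary lemmas}

Except in the proof of Theorem \ref{th:edge}, Assumption \ref{A1} holds from now on and $\kappa\ge2$. By convexity $E[\rho_0^p]<1$ for $0<p<\kappa$, and in particular $r:=E[\rho_0]<1$. Constants $c,C$ may change from line to line, and in almost sure bounds they may depend on $\w$. We write $O_P(a_n)$ for a sequence that is tight after division by $a_n$. Following \cite{AP2}, put
\[
\Pi_{i,j}=\prod_{x=i}^j\rho_x,\qquad W_{i,j}=\sum_{x=i}^j\Pi_{x,j},\qquad R_{i,j}=\sum_{y=i}^j\Pi_{i,y},\qquad W_j=W_{-\infty,j},\qquad R_i=R_{i,\infty}.
\]
Empty products equal $1$ and empty sums equal $0$. Each $W_j$ and each $R_i$ has the law of $W$. Let $\tau_a$ be the time needed to go from $a$ to $a+1$. Then $\mu_a:=E_\w[\tau_a]=1+2W_a$, and under $P_\w$ the hitting time $T_n$ is the sum of the independent variables $\tau_0,\dots,\tau_{n-1}$.

We use three known facts. First,
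\begin{equation}\label{Wmom}
E[W^p]<\infty\iff E[\rho_0^p]<1\qquad(p>0).
\end{equation}
One direction follows from Minkowski's inequality or subadditivity, and the other from $W_0=\rho_0(1+W_{-1})$. Second, if $\zeta_a\ge0$ are identically distributed and $E[\zeta_0^p]<\infty$ for some $p\in(0,1)$, then
\begin{equation}\label{MZ}
\zeta_0+\dots+\zeta_{n-1}=o(n^{1/p})\qquad\text{almost surely}.
\end{equation}
Indeed, $\sum_nE[(n^{-1/p}\zeta_n)\wedge1]\le CE[\zeta_0^p]$, and Kronecker's lemma applies. Third, by \cite[Lemma 2.1]{AP1}, for every integer $j\ge1$,
\begin{equation}\label{taumom}
E\big[E_\w[\tau_0^j]^p\big]<\infty\qquad(0<p<\kappa/j).
\end{equation}

Our approximation of the quenched cumulants uses the variables
\[
U_a=W_a(1+R_{a+1})=\sum_{x\le a\le y}\Pi_{x,y},\qquad V_a=W_aR_{a+1}=\sum_{x\le a<y}\Pi_{x,y}.
\]
For $k\in\{2,3\}$ put
\[
Y_a=U_a^k-V_a^k,\qquad S_n=\sum_{a=0}^{n-1}Y_a .
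\]
We take $k=3$ unless stated otherwise, and write $S_n^{(2)}$ for the sum with $k=2$. Note that $Y_a$ is nondecreasing in each $\rho_x$, and that
\begin{equation}\label{Ybound}
Y_a\le kW_a^k(1+R_{a+1})^{k-1}.
\end{equation}
The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop:cum}
\begin{enumerate}
\item The third cumulant of $\tau_a$ is at least $16W_a^3$. Hence $K_n$ is nondecreasing and $K_n\ge16\max_{0\le a<n}W_a^3$.
\item There are finite, nonnegative, stationary ergodic sequences $(B_n)$ and $(\zeta_a)$ such that
\[
|K_n-16S_n-B_0+B_n|\le\zeta_0+\dots+\zeta_{n-1}.
\]
Moreover $E[\zeta_0^p]<\infty$ whenever $0<p\le1$ and $E[\rho_0^{2p}]<1$.
\item $s_n^2=4S_n^{(2)}+O_P(n)$.
\end{enumerate}
\end{prop}

To create independence we \emph{cut} the environment at a set $J$ of one or two sites, by replacing $\rho_x$ with $0$ for $x\in J$. A hat denotes a quantity computed after the cut.

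\begin{lem}\label{lem:cut}
$E\big[(U_a^k-\hat U_a^k)^{1/k}+(V_a^k-\hat V_a^k)^{1/k}\big]\le Ce^{-c\operatorname{dist}(a,J)}$.
\end{lem}

\begin{proof}
A cut at $\ell$ removes the products $\Pi_{x,y}$ with $x\le\ell\le y$. Summing their expectations gives $E[V_a-\hat V_a]\le E[U_a-\hat U_a]\le Cr^{\operatorname{dist}(a,J)}$. Now use $u^k-v^k\le ku^{k-1}(u-v)$ for $u\ge v\ge0$, H\"older's inequality, and $E[U_a]<\infty$.
\end{proof}

The following lemma provides deep traps.

\begin{lem}\label{lem:large}
We have $\limsup_n b_n^{-1}\max_{0\le a<n}W_a=\infty$ almost surely in each of these cases:
\begin{enumerate}
\item $b_n=n^{1/p}$, where $p>0$ and $E[\rho_0^p]\ge1$;
\item Assumption \ref{A3} holds, $(b_n)$ is positive and nondecreasing, and $\sum_nb_n^{-\kappa}=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu_0=0$ and
\[
\nu_j=\inf\{a>\nu_{j-1}:\Pi_{\nu_{j-1}+1,a}<1\},\qquad M_j=\max_{\nu_{j-1}<a\le\nu_j}\Pi_{\nu_{j-1}+1,a}.
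\]
The pairs $(\nu_j-\nu_{j-1},M_j)$ are i.i.d., and $P(\nu_1>a)\le r^a$. So there is an integer $N$ such that, almost surely, $\max_{0\le a<Nj}W_a\ge M_j$ for all large $j$. By the second Borel--Cantelli lemma, it suffices to show that $\sum_jP(M_1>tb_{Nj})=\infty$ for every $t>0$.

In case (1) this amounts to $E[M_1^p]=\infty$. If this moment were finite, $\Pi_{1,a\wedge\nu_1}^p$ would be a submartingale dominated by $1+M_1^p$. That would give $E[\Pi_{1,\nu_1}^p]\ge1$, although $\Pi_{1,\nu_1}<1$.

In case (2) it suffices to show that $P(M_1>x)\ge cx^{-\kappa}$ for $x\ge1$. Let $\tilde P$ be the i.i.d.\ law obtained by weighting the law of each $\rho_x$ by $\rho_x^\kappa$. Under $\tilde P$, the random walk $\log\Pi_{1,a}$ has drift $m\in(0,\infty)$. Therefore $\tilde P(\nu_1=\infty)>0$, and its overshoots are tight. If $a_x$ is the first $a$ with $\Pi_{1,a}>x$, then
\[
P(M_1>x)=\tilde E[\Pi_{1,a_x}^{-\kappa};\,a_x<\nu_1]\ge(tx)^{-\kappa}\big(\tilde P(\nu_1=\infty)-\tilde P(\Pi_{1,a_x}>tx)\big).
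\]
A large fixed $t$ gives the bound.
\end{proof}

\section{The expansion in a fixed environment}

\begin{proof}[Proof of Theorem \ref{th:edge}]
We drop the index $n$ from $s_n$, $K_n$ and $\lambda_n$. Constants in this proof depend only on $A$.

\emph{Step 1: decomposition.} Starting from $0$, the walk either reaches $n$ before $-1$, or reaches $-1$ first and later returns to $0$. Call the second outcome a failure. By the strong Markov property, $T_n=T'+T''$ with independent summands. Here $T'$ has the law of $T_n$ given $T_n<T_{-1}$, and $T''\le L$ is the total duration of the failures. Thus $T''$ is a geometric sum of i.i.d.\ positive even variables.

Let $\mathsf M$ be the transition matrix restricted to $\{0,\dots,n-1\}$. It is tridiagonal, so Cramer's rule gives
\[
E_\w[z^{T_n};T_n<T_{-1}]=z\w_{n-1}(I-z\mathsf M)^{-1}(0,n-1)=\frac{z^n\w_0\cdots\w_{n-1}}{\det(I-z\mathsf M)}.
\]
By reversibility and periodicity, the spectrum of $\mathsf M$ is a symmetric subset of $(-1,1)$. Hence $\det(I-z\mathsf M)=\prod_j(1-q_jz^2)$ with $q_j\in(0,1)$. It follows that $T'$ has the law of $n+\sum_j2N_j$, where the $N_j$ are independent and $P(N_j=i)=(1-q_j)q_j^i$.

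A geometric sum of i.i.d.\ variables is compound Poisson. So $T'-n$ and $T''$ are compound Poisson, with L\'evy measures $\nu'$ and $\nu''$ on $\{2,4,\dots\}$. Cumulants are moments of the L\'evy measure, and therefore $K\ge2s^2$, that is, $\lambda\ge2/s$. In particular \eqref{edge} and \eqref{exact} are trivial if $\lambda$ exceeds a constant. We may thus assume that $\lambda$ is small. Then $s$ is large, $K\ge1$, and $\Var_\w(T'')\le A^{2/3}\le s^2/2$.

The second, third and fourth cumulants of $2N_j$ are
\[
v_j=\frac{4q_j}{(1-q_j)^2},\qquad\gamma_j=\frac{8q_j(1+q_j)}{(1-q_j)^3},\qquad\frac{16q_j(1+4q_j+q_j^2)}{(1-q_j)^4}.
\]
We have $v_j^{3/2}\le\gamma_j\le K$, and the fourth cumulant is at most $6\gamma_j/(1-q_j)\le6\gamma_j(1+\sqrt{v_j})$. Consequently
\begin{equation}\label{cumbounds}
\max_jv_j\le K^{2/3},\qquad\sum_jv_j\ge\frac{s^2}2,\qquad\int y^4\,\nu'(dy)\le12K^{4/3},\qquad\int y^3\,\nu''(dy)\le A.
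\end{equation}

\emph{Step 2: the characteristic function.} Let $f$ be the characteristic function of $F_{n,\w}$. Put $t_0=\lambda^{-1/3}$ and $\chi(t)=e^{-t^2/2}(1+\lambda(it)^3/6)$. Taylor's formula in the compound Poisson exponent and \eqref{cumbounds} give
\[
f(t)=\exp\Big\{-\frac{t^2}2+\frac{\lambda(it)^3}6+O\big(\lambda^{4/3}(|t|^3+t^4)\big)\Big\}.
\]
For $|t|\le t_0$ the last two terms are bounded, and $\lambda^2t^6\le\lambda^{4/3}t^4$. Hence
\begin{equation}\label{smallt}
|f(t)-\chi(t)|\le C\lambda^{4/3}(|t|^3+t^4)e^{-t^2/2},\qquad|t|\le t_0.
\end{equation}

Next, $|E[e^{2iuN_j}]|^{-2}=1+v_j\sin^2u$. By concavity, $\log(1+v_jy)\ge v_jK^{-2/3}\log(1+K^{2/3}y)$ for $y\ge0$. Since $s^2K^{-2/3}=t_0^2$, we obtain
\begin{equation}\label{larget}
|f(t)|\le\big(1+K^{2/3}\sin^2(t/s)\big)^{-t_0^2/4}\le\Big(1+\frac{t^2}{3t_0^2}\Big)^{-t_0^2/4},\qquad|t|\le\frac{\pi s}2.
\end{equation}
In particular $\int_{|t|\le\pi s/2}|tf(t)|\,dt\le C$.

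\emph{Step 3: inversion.} Let $\tilde F$ be the distribution function of $(T_n+\xi-E_\w[T_n])/s$, where $\xi$ is independent and uniform on $[-1,1]$. The function $\Phi_\lambda(x)=\Phi(x)+\frac\lambda6(1-x^2)\varphi(x)$ has Fourier--Stieltjes transform $\chi$. Hence
\[
\|\tilde F-\Phi_\lambda\|_\infty\le\frac1{2\pi}\int_\R\Big|f(t)\frac{\sin(t/s)}{t/s}-\chi(t)\Big|\frac{dt}{|t|}.
\]
By \eqref{smallt}, the range $|t|\le t_0$ contributes $O(\lambda^{4/3}+s^{-2})$. The term $\chi$ on $|t|>t_0$ contributes $O(e^{-ct_0^2})$. By \eqref{larget}, so does the term with $f$ on $t_0<|t|\le\pi s/2$. Finally, $|f|$ has period $\pi s$. Writing $t=j\pi s+u$, we bound the remaining part by
\[
\sum_{j\ne0}\int_{|u|\le\pi s/2}\frac{|uf(u)|}{(j\pi s+u)^2}\,du\le Cs^{-2}.
\]
Since $1/s\le\lambda/2$, we conclude that $\|\tilde F-\Phi_\lambda\|_\infty\le C\lambda^{4/3}$.

Given $x$, let $x'\le x$ be the largest point of the lattice $(n+2\Z-E_\w[T_n])/s$ not exceeding $x$. Then
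\[
F_{n,\w}(x)=\tilde F(x'+1/s)=\Phi_\lambda(x)+(x'+1/s-x)\varphi(x)+O(\lambda^{4/3}),
\]
which is \eqref{edge}. The upper bound in \eqref{exact} follows because $\varphi(x)$ and $|1-x^2|\varphi(x)$ are both largest at $0$. For the lower bound, evaluate \eqref{edge} at a lattice point with $|x|\le1/s$.
\end{proof}

\begin{cor}\label{cor:iid}
We have $E_\w[L^3]<\infty$ almost surely. Under Assumption \ref{A2}, almost surely,
\begin{equation}\label{equiv}
n^{3/2}\Delta_n\sim\frac{K_n+6\sigma^2n}{6\sqrt{2\pi}\,\sigma^3}.
\end{equation}
\end{cor}

\begin{proof}
The gambler's ruin formula gives
\begin{equation}\label{ruin}
P_\w^{i+\ell}(T_i<\infty)\le\sum_{j\ge i+\ell}\Pi_{i+1,j},
\end{equation}
and the right side has mean $r^\ell/(1-r)$. So $P_\w(L\ge T_j)$ almost surely decays exponentially in $j$. By \eqref{taumom} and \eqref{MZ}, $E_\w[T_j^4]$ grows at most polynomially. Therefore
\[
E_\w[L^3]\le\sum_{j\ge0}E_\w[T_{j+1}^3;\,L\ge T_j]\le\sum_{j\ge0}E_\w[T_{j+1}^4]^{3/4}P_\w(L\ge T_j)^{1/4}<\infty.
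\]

Under Assumption \ref{A2}, $E[Y_0^{2/3}]<\infty$ by \eqref{Wmom} and \eqref{Ybound}. Proposition \ref{prop:cum}(2) and \eqref{MZ} then give $K_n\le16S_n+O(n)=o(n^{3/2})$ almost surely. Hence $\lambda_n\to0$, and \eqref{equiv} follows from \eqref{exact}.
\end{proof}

\section{The Laplace transform of $S_n$}

In this section $k\in\{2,3\}$ and $2\le\kappa\le k$. Put
\[
\psi(\theta)=E[e^{-\theta V_0^k}-e^{-\theta U_0^k}].
\]

\begin{prop}\label{prop:laplace}
For every $p\in(0,\kappa/(2k-1))$ there is a constant $C$ such that
\[
\big|E[e^{-\theta S_n}]-e^{-n\psi(\theta)}\big|\le C(\theta^p+n\theta^{2p}),\qquad n\ge1,\quad0<\theta\le1.
\]
\end{prop}

The error is small on the scale $\theta\approx n^{-k/\kappa}$, because we can choose $p$ with $2p>\kappa/k$.

\begin{proof}
Write $e_n=E[e^{-\theta S_n}]$ and $\tr x=(\theta x)\wedge1$, so that $\tr x\le(\theta x)^p$. Since $kp<\kappa$, we have $E[\tr{U_0^k}]\le C\theta^p$. The same bound holds for $E[\tr{Y_0}]$, $E[\tr{V_0^k}]$, $\psi(\theta)$ and $e_n-e_{n+1}$.

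We first bound a two-point term. Since $U_j=(1+W_{j-1})R_j$ and $V_{j-1}=W_{j-1}R_j$,
\[
0\le Y_j':=U_j^k-V_{j-1}^k\le kR_j^k(1+W_{j-1})^{k-1}.
\]
For $j\ge1$ we have $1+R_1\le(1+R_{1,j-1})(1+R_j)$ and $1+W_{j-1}\le(1+W_{1,j-1})(1+W_0)$. With \eqref{Ybound}, this gives
\[
Y_0Y_j'\le k^2(1+W_0)^{2k-1}\big[(1+R_{1,j-1})(1+W_{1,j-1})\big]^{k-1}(1+R_j)^{2k-1}.
\]
The three random factors are independent. Their $p$-th moments are bounded uniformly in $j$, by \eqref{Wmom} and, for the middle factor, the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{pair}
E[\tr{Y_0}\tr{Y_j'}]\le C\theta^{2p},\qquad j\ge1.
\end{equation}

Let $\ell=\lceil C_1\log(2/\theta)\rceil$ with $C_1$ large. Let $n\ge2\ell$ and $\Sigma=Y_{2\ell+1}+\dots+Y_n$. Stationarity and a rearrangement of the sum give
\[
e_n-e_{n+1}=E\big[(1-e^{-\theta Y_0})e^{-\theta(Y_1+\dots+Y_n)}\big],\qquad
\sum_{j=1}^{2\ell}Y_j=V_0^k+\sum_{j=1}^{2\ell}Y_j'-V_{2\ell}^k .
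\]
Therefore
\[
\Big|e_n-e_{n+1}-E\big[(1-e^{-\theta Y_0})e^{-\theta V_0^k}e^{-\theta\Sigma}\big]\Big|\le\sum_{j=1}^{2\ell}E[\tr{Y_0}\tr{Y_j'}]+E[\tr{Y_0}\tr{V_{2\ell}^k}].
\]
After a cut at $\ell$, the pair $(\hat U_0,\hat V_0)$ is independent of $(\hat U_a,\hat V_a)_{a\ge2\ell}$. The functions $\tr x$ and $e^{-\theta x}$ are bounded by $1$ and are $1$-Lipschitz on $[0,\infty)$. So by Lemma \ref{lem:cut}, making or undoing the cut changes each of the following expectations by $O(e^{-c\ell})=O(\theta^2)$. We obtain
\[
E[\tr{Y_0}\tr{V_{2\ell}^k}]\le C\theta^{2p},\qquad E\big[(1-e^{-\theta Y_0})e^{-\theta V_0^k}e^{-\theta\Sigma}\big]=\psi(\theta)e_{n-2\ell}+O(\theta^2).
\]
Combining this with \eqref{pair} and $|e_{n-2\ell}-e_n|\le C\ell\theta^p$, we find
\[
e_{n+1}=(1-\psi(\theta))e_n+O(\ell\theta^{2p})=e^{-\psi(\theta)}e_n+O(\ell\theta^{2p}),\qquad n\ge2\ell.
\]
For $n\le2\ell$, both $e_n$ and $e^{-n\psi(\theta)}$ are $1-O(\ell\theta^p)$. Induction now gives the claim with an extra factor $\ell$. Starting from a slightly larger $p$ removes this factor.
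\end{proof}

\begin{lem}\label{lem:psi}
Suppose that $E[\rho_0^\kappa]=1$. If $m=\infty$, interpret $\Psi$ and $\Lambda$ as $0$.
\begin{enumerate}
\item If $\kappa<k=3$, then $\psi(\theta)=\Psi(\theta)+o(\theta^\alpha)$ as $\theta\to0$. If also $m<\infty$, then $Q$ is smooth, periodic and positive.
\item If $\kappa=k$, then $\psi(\theta)=(\Lambda+o(1))\,\theta\log(1/\theta)$ as $\theta\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta=e^{ky}$, $g(x)=1-\exp(-e^{kx})$ and $\eta(du)=P(W\le e^u<1+W)\,du$. For $\Re z=\kappa$ we have $\int e^{zu}\eta(du)=D(z)/z$. The integral converges absolutely because $E[W^{\kappa-1}]<\infty$. Thus $\tilde\eta(du)=e^{\kappa u}\eta(du)$ has finite mass $D(\kappa)/\kappa$, and $|D(z)/z|\le D(\kappa)/\kappa$.

Since $W_0$ and $R_1$ are independent, $\psi(\theta)=E[f(\log W)]$, where
\[
f(x)=E\big[g(y+x+\log(1+W))-g(y+x+\log W)\big]=\int g'(y+x+u)\,\eta(du).
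\]
The function $f$ is bounded and vanishes at $-\infty$. Also $\Pi_{1,j}(1+W_0)$ has the law of $\Pi_{1,j-1}W_0$, and $\Pi_{1,j}\to0$. Telescoping therefore gives
\begin{align*}
\psi(\theta)&=\sum_{j\ge1}E\big[f(\log(\Pi_{1,j}(1+W_0)))-f(\log(\Pi_{1,j}W_0))\big]\\
&=\sum_{j\ge1}E\iint g''(y+\log\Pi_{1,j}+u+v)\,\eta(du)\eta(dv).
\end{align*}
Define
\begin{gather*}
h_0(x)=e^{-\kappa x}g''(x)=k^2e^{(k-\kappa)x}(1-e^{kx})\exp(-e^{kx}),\\
h(x)=\iint h_0(x+u+v)\,\tilde\eta(du)\tilde\eta(dv),\qquad\mathcal N(dx)=\sum_{j\ge1}E[\Pi_{1,j}^\kappa;\,\log\Pi_{1,j}\in dx].
\end{gather*}
Then
\begin{equation}\label{renewal}
\theta^{-\kappa/k}\psi(\theta)=\int h(y+x)\,\mathcal N(dx).
\end{equation}

The measure $\mathcal N$ is the renewal measure of a random walk with drift $m\in(0,\infty]$. By the renewal theorem on the line \cite[XI.9]{Feller}, $\sup_x\mathcal N([x,x+1])<\infty$. Moreover, $\mathcal N((x,x+t])\to t/m$ as $x\to\infty$ in the non-lattice case, and $\mathcal N(\{jd\})\to d/m$ as $j\to\infty$ if the span is $d$. We also have $\mathcal N((-\infty,0])\le\sum_jE[\rho_0^{\kappa/2}]^j<\infty$.

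(1) Here $|h_0(x)|\le Ce^{-c|x|}$. So $h$ is continuous and $\sum_{j\in\Z}\sup_{[j,j+1]}|h|<\infty$. As $y\to-\infty$, the right side of \eqref{renewal} therefore equals $\frac1m\int h+o(1)$ in the non-lattice case, and $\frac dm\sum_{j\in\Z}h(y+jd)+o(1)$ in the lattice case. For $z=\kappa+i\xi$, two integrations by parts give
\[
\int e^{-i\xi x}h(x)\,dx=\frac{D(z)^2}{z^2}\int e^{-zx}g''(x)\,dx=D(z)^2\int e^{-zx}g(x)\,dx=\frac{D(z)^2\,\Gamma(1-z/3)}z.
\]
This decays exponentially in $|\xi|$. The asymptotics follow, by Poisson summation in the lattice case. The same decay shows that $Q$ is smooth.

It remains to prove positivity in the lattice case. The function $Q$ has period $3d$ and mean $\Lambda\Gamma(1-\alpha)>0$. The ratio $\psi(\theta)/\theta=E\int_{V_0^3}^{U_0^3}e^{-\theta x}dx$ is nonnegative and nonincreasing. Since $\Psi(\theta)=\lim_{j}e^{j\kappa d}\psi(\theta e^{-3jd})$, the same is true of $\Psi(\theta)/\theta$. A zero of $Q$ would thus force $Q$ to vanish on a half-line, and hence everywhere.

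(2) Now $|h_0(x)-k^2\mathbf 1_{\{x\le0\}}|\le Ce^{-|x|}$, so \eqref{renewal} gives
\[
\frac{\psi(\theta)}\theta=k^2\iint\mathcal N((-\infty,-y-u-v])\,\tilde\eta(du)\tilde\eta(dv)+O(1).
\]
We have $\mathcal N((-\infty,x])/x\to1/m$ as $x\to\infty$, and $\mathcal N((-\infty,x])\le C(1+x^+)$. Since $\tilde\eta$ has density at most $e^{\kappa u}$, dominated convergence applies. It shows that $\psi(\theta)/(\theta|y|)\to D(\kappa)^2/m=k\Lambda$. Finally, $k|y|=\log(1/\theta)$.
\end{proof}

\section{Rates of convergence for the hitting times}

Under Assumption \ref{A2}, Proposition \ref{prop:cum}(2) with $p=1$ and \eqref{equiv} give
\begin{equation}\label{redP}
n^{3/2}\Delta_n=(1+o(1))\,c_*S_n+O_P(n).
\end{equation}
We also need an almost sure version. For a large constant $N$, the set $\{n:B_n\le N\}$ has positive density by the ergodic theorem. So for each $\e\in(0,1)$ it meets $[(1-\e)n,n]$ for all large $n$. On this set $K_n\ge16S_n-O(n)$, and both $K_n$ and $S_n$ are nondecreasing. Hence, almost surely, for all large $n$,
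\begin{equation}\label{redas}
(1-\e)c_*S_{\fl{(1-\e)n}}-Cn\le n^{3/2}\Delta_n\le(1+\e)c_*S_n+Cn.
\end{equation}

\subsection{The case \texorpdfstring{$\kappa\in(2,3)$}{2<kappa<3}}

Fix $p\in(\alpha/2,\kappa/5)$. If $E[\rho_0^\kappa]=1$, Proposition \ref{prop:laplace} and Lemma \ref{lem:psi}(1) give, for every $\theta>0$,
\begin{equation}\label{weak}
E[\exp(-\theta n^{-1/\alpha}S_n)]=\exp\{-\theta^\alpha Q(\log\theta-\alpha^{-1}\log n)\}+o(1),
\end{equation}
where $Q=0$ if $m=\infty$. This also holds when $\kappa=2$.

\begin{proof}[Proof of Theorem \ref{th:stable}]
Here $Q\equiv\Lambda\Gamma(1-\alpha)$, so \eqref{weak} gives $n^{-1/\alpha}S_n\Rightarrow(\Lambda\Gamma(1-\alpha))^{1/\alpha}\mathcal S_\alpha$. Since $1/\alpha>1$, the theorem follows from \eqref{redP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:as}]
(1) If the series diverges, use \eqref{equiv}, Proposition \ref{prop:cum}(1), and Lemma \ref{lem:large}(2) with the sequence $b_n^{1/3}$.

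Suppose that it converges. Then $\sum_j2^jb_{2^j}^{-\alpha}<\infty$ and $b_n/n^{1/\alpha}\to\infty$. For small $\theta$, Proposition \ref{prop:laplace} and Lemma \ref{lem:psi}(1) give
\[
P(S_n>1/\theta)\le2(1-E[e^{-\theta S_n}])\le C(n\theta^\alpha+\theta^p).
\]
Thus $\sum_jP(S_{2^{j+1}}>\e b_{2^j})<\infty$ for every $\e>0$. By monotonicity $S_n/b_n\to0$ almost surely, and \eqref{redas} completes the proof of (1).

(2) Put $\ell_n=\log\log n$, $a_*=\min Q$, and
\[
b_n=n^{1/\alpha}\ell_n^{1-1/\alpha},\qquad c_1=\alpha(1-\alpha)^{1/\alpha-1}a_*^{1/\alpha}.
\]
By \eqref{redas}, it suffices to show that $\liminf S_n/b_n=c_1$ almost surely. For $u>0$, define $\theta_n$ by $na_*\theta_n^\alpha=u\ell_n$. Then $\theta_nb_n=(u/a_*)^{1/\alpha}\ell_n$. At the point $t\theta_n$, the error in Proposition \ref{prop:laplace} is $O(n^{-c})$, while the main term is at least $(\log n)^{-C}$. Hence, for fixed $t>0$,
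\begin{equation}\label{loglap}
-\frac1{\ell_n}\log E[e^{-t\theta_nS_n}]=\frac{ut^\alpha}{a_*}\,Q(\log t+\log\theta_n)+o(1).
\end{equation}

\emph{Lower bound.} Take $u=1/(1-\alpha)$, so that $c_1\theta_nb_n=\alpha u\ell_n$. Markov's inequality and \eqref{loglap} give
\[
P(S_n\le(1-\e)c_1b_n)\le\exp\{((1-\e)\alpha u-u+o(1))\ell_n\}=(\log n)^{-1-\e\alpha u+o(1)}.
\]
This is summable along every geometric sequence. Since $S_n$ is nondecreasing and $b_n$ is regularly varying, $\liminf S_n/b_n\ge c_1$.

\emph{Upper bound.} Take $u<1/(1-\alpha)$. Choose $\e,\delta>0$ with $(1+\delta)(u(1-\alpha)+\e)<1$, and let $x_*$ be a minimum point of $Q$. The increments of $\log\theta_n$ tend to $0$, and $\log\theta_{Nn}-\log\theta_n\to-\alpha^{-1}\log N$ for each $N$. So we can choose integers $n_j$ with $\log n_j=j^{1+\delta}+O(1)$ such that $\log\theta_{n_j}\to x_*$ modulo a period of $Q$.

Along $(n_j)$, the right side of \eqref{loglap} tends to $\mathcal L(t)=ut^\alpha Q(\log t+x_*)/a_*$. Since $Q'(x_*)=0$, we have $\mathcal L(1)=u$ and $\mathcal L'(1)=\alpha u$. Let $P_n^*$ be the probability measure with density proportional to $e^{-\theta_nS_n}$ with respect to $P$. Exponential Markov inequalities, with $t$ slightly above and slightly below $1$, show that the event $\{|\theta_nS_n/\ell_n-\alpha u|\le\e\}$ has $P_n^*$-probability tending to $1$ along $(n_j)$. Changing the measure back, we get for $n=n_j$
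\begin{equation}\label{smallball}
P(S_n\le c_2b_n)\ge(\log n)^{-u(1-\alpha)-\e+o(1)},\qquad c_2=(\alpha u+\e)(a_*/u)^{1/\alpha}.
\end{equation}
These lower bounds have infinite sum over $j$.

Let $\Sigma_j=\sum_{3n_{j-1}\le a<n_j}Y_a$, and let $\hat\Sigma_j$ be this sum after cuts at $2n_{j-1}$ and $2n_j$. For large $j$ the variables $\hat\Sigma_j$ are independent, and $\hat\Sigma_j\le S_{n_j}$. By \eqref{smallball}, almost surely $\hat\Sigma_j\le c_2b_{n_j}$ infinitely often. By Lemma \ref{lem:cut}, $\Sigma_j-\hat\Sigma_j\to0$ almost surely. The proof of (1) gives $S_n=o(n^{1/\alpha}(\log n)^{2/\alpha})$. Since $n_j/n_{j-1}\ge ce^{j^\delta}$, this implies $S_{3n_{j-1}}=o(b_{n_j})$. Therefore $\liminf S_n/b_n\le c_2$. Finally, $c_2\to c_1$ as $u\uparrow1/(1-\alpha)$ and $\e\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
In case (1), $E[Y_0^\alpha]<\infty$ by \eqref{Wmom} and \eqref{Ybound}, so the claim follows from \eqref{MZ} and \eqref{redas}. Part (3) follows from \eqref{weak} with $Q=0$ and \eqref{redP}. In (2), the lower limit is given by (3) if $m=\infty$, and by Theorem \ref{th:as}(2) otherwise. The upper limit follows from \eqref{equiv}, Proposition \ref{prop:cum}(1), and Lemma \ref{lem:large}(1) with $p=\kappa$.

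In case (4), $0<\min Q\le\max Q<\infty$. So \eqref{weak} shows that $n^{-1/\alpha}S_n$ is tight in $(0,\infty)$. Then $\Delta_n^*/c_*-n^{-1/\alpha}S_n\to0$ in probability by \eqref{redP}, which gives the stated formula. The sequence $\alpha^{-1}\log n$ accumulates at every point modulo $3d$, so there is a limit law if and only if $Q$ is constant. Since $\Gamma$ has no zeros, \eqref{Psi} shows that this is the stated condition on $D$.

For an example, fix $\kappa\in(2,3)$. Let $\rho_0=b>1$ with probability $1/(1+b^\kappa)$, and $\rho_0=1/b$ otherwise. Then $E[\rho_0^\kappa]=1$ and $z=\kappa+2\pi i/\log b\in\mathcal Z$. As $b\to\infty$ we have $E[\rho_0^{\kappa-1}]\to0$, and so $E[W^{\kappa-1}]\to0$. Since $z$ stays bounded, $|(1+w)^z-w^z-1|\le C(w+w^{\kappa-1})$ for all $w>0$. Thus $D(z)\to1$, and $D(z)\ne0$ for large $b$.
\end{proof}

\subsection{The other values of \texorpdfstring{$\kappa$}{kappa}}

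\begin{proof}[Proof of Theorem \ref{th:other}]
(1) By the ergodic theorem $K_n/n\to\gamma$, so the limit follows from \eqref{equiv}. If $E[\rho_0^3]<1$, then $E[Y_0]<\infty$ and $K_n\le16S_n+O(n)=O(n)$. Otherwise $\gamma\ge16E[W^3]=\infty$.

For (2) and (3), suppose that $\kappa=k$, and fix $p\in(1/2,k/(2k-1))$. Apply Proposition \ref{prop:laplace} and Lemma \ref{lem:psi}(2) with $\theta=t/(n\log n)$. The Laplace transform tends to $e^{-\Lambda t}$, so
\begin{equation}\label{wlln}
\frac{S_n}{n\log n}\to\Lambda\quad\text{if }\kappa=3,\qquad\frac{S_n^{(2)}}{n\log n}\to\Lambda\quad\text{if }\kappa=2,
\end{equation}
in probability.

(2) Convergence in probability follows from \eqref{wlln} and \eqref{redP}. It also shows that the lower limit is at most $c_*\Lambda$. With $\theta=1/(n\sqrt{\log n})$, the same two results and Markov's inequality give
\[
P(S_n\le(1-\e)\Lambda n\log n)\le\exp\{-(\e\Lambda+o(1))\sqrt{\log n}\}.
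\]
This is summable along geometric sequences. So $\liminf S_n/(n\log n)\ge\Lambda$ almost surely, and \eqref{redas} gives the lower limit. For the upper limit, use \eqref{equiv}, Proposition \ref{prop:cum}(1), and Lemma \ref{lem:large}(2) with $b_n=(n\log n)^{1/3}$.

(3) By \eqref{wlln} and Proposition \ref{prop:cum}(3), $s_n^2/(n\log n)\to4\Lambda$ in probability. By Proposition \ref{prop:cum}(2) and \eqref{MZ} with $p=4/5$, we have $K_n=16S_n+O_P(n^{5/4})$. So \eqref{weak} gives $n^{-3/2}K_n\Rightarrow16(\Lambda\Gamma(1/3))^{3/2}\mathcal S_{2/3}$. The constant $\Lambda$ cancels in the ratio:
\[
(\log n)^{3/2}\lambda_n\Longrightarrow2\,\Gamma(1/3)^{3/2}\mathcal S_{2/3}.
\]
Since $E_\w[L^3]<\infty$ almost surely, \eqref{exact} completes the proof.
\end{proof}

\section{The rate of convergence for the position}

Let $\kappa>2$, and put $\beta=\min\{1/4,\,1/2-1/\kappa\}$. We use \cite[Theorem 1.4]{AP1}, which states that for every $\e>0$, almost surely,
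\begin{equation}\label{detscale}
\sup_x\Big|P_\w\Big(\frac{T_n-E_\w[T_n]}{\sigma\sqrt n}\le x\Big)-\Phi(x)\Big|=o(n^{-2\beta+\e}).
\end{equation}
The error for the position is governed by the increments
\[
H(i,j)=E_\w[T_j]-E_\w[T_i]-\frac{j-i}{\vp},\qquad i,j\ge0.
\]
For $i\le j$ we have $H(i,j)=2\sum_{a=i}^{j-1}(W_a-E[W])$.

\begin{lem}\label{lem:incr}
Let $p\in(2,\kappa)$. Almost surely, for all large $n$ and all $0\le i,j\le n$,
\[
|H(i,j)|\le(\log n)^5\big(|j-i|^{1/2}+n^{1/p}\big).
\]
\end{lem}

\begin{proof}
Let $\ell=\lceil\log^2n\rceil$ and $\xi_a=W_{a-\ell+1,a}\wedge n^{1/p}$. We have $E[W^p]<\infty$ and $E[W_a-W_{a-\ell+1,a}]\le Cr^\ell$. By the Borel--Cantelli lemma, almost surely $0\le W_a-\xi_a\le1/n$ for all $0\le a\le n$ and all large $n$. Also $E[W_a-\xi_a]\le Cn^{1/p-1}$. Thus, for $i<j$,
\[
H(i,j)=2\sum_{a=i}^{j-1}(\xi_a-E[\xi_a])+O(n^{1/p}).
\]
Split this sum into residue classes modulo $\ell$. Within a class the terms are i.i.d., are bounded by $n^{1/p}$, and have variance at most $E[W^2]$. By Bernstein's inequality, the sum over a class exceeds $((j-i)^{1/2}+n^{1/p})\log^2n$ in absolute value with probability at most $2e^{-c\log^2n}$. A union bound over $i$, $j$ and the classes is summable in $n$.
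\end{proof}

\begin{proof}[Proof of Theorem \ref{th:position}]
Fix $\e\in(0,\beta/2)$. Put $i_n=\fl{n\vp}$ and $I_n=\{i\in\Z:|i-i_n|\le n^{1/2+\e}\}$, and let
\[
x_{n,i}=\frac{i-n\vp+Z_n}{\sigma\vp^{3/2}\sqrt n},\qquad y_{n,i}=\frac{E_\w[T_i]-n}{\sigma\sqrt{\vp n}}=x_{n,i}+\frac{H(i_n,i)}{\sigma\sqrt{\vp n}}.
\]
Then $G_{n,\w}(x_{n,i})=P_\w(X_n\le i)$. We first show that, almost surely,
\begin{equation}\label{Gexp}
\|G_{n,\w}-\Phi\|_\infty=\max_{i\in I_n}|\Phi(y_{n,i})-\Phi(x_{n,i})|+O(n^{-2\beta+\e}).
\end{equation}

Let $\ell=\lceil\log^2n\rceil$. By \eqref{ruin} and the Borel--Cantelli lemma, for all large $n$ and all $0\le i\le n$,
\[
P_\w(T_i>n)\le G_{n,\w}(x_{n,i})\le P_\w(T_{i+\ell}>n)+1/n.
\]
The points $x_{n,i}$ have spacing of order $n^{-1/2}$. Lemma \ref{lem:incr} gives $Z_n=\vp H(0,i_n)=O(\sqrt n\log^5n)$, so $x_{n,i}$ is of order $\pm n^\e$ near the ends of $I_n$. By the monotonicity of $G_{n,\w}$ and $\Phi$,
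\[
\|G_{n,\w}-\Phi\|_\infty=\max_{i\in I_n}|P_\w(T_i>n)-\Phi(x_{n,i})|+O(\ell/\sqrt n).
\]
For $i\in I_n$ we have $i/(\vp n)=1+O(n^{-1/2+\e})$, and $|\Phi(ty)-\Phi(y)|\le C|t-1|$ for $t$ near $1$. So \eqref{detscale} gives $P_\w(T_i>n)=\Phi(y_{n,i})+O(n^{-2\beta+\e})$ uniformly on $I_n$. This proves \eqref{Gexp}.

\emph{Upper bound.} By Lemma \ref{lem:incr}, the maximum in \eqref{Gexp} is at most
\[
C(n^{-1/4+\e/2}+n^{1/p-1/2})\log^5n.
\]
Letting $\e\downarrow0$ and $p\uparrow\kappa$ shows that the upper limit in the theorem is at most $-\beta$.

\emph{Lower bound.} Suppose that for some $\delta\in(0,\beta/2)$, with positive probability, $\|G_{n,\w}-\Phi\|_\infty\le n^{-\beta-\delta}$ for all large $n$. We work on this event. Given a large $i$, take $n=\lceil E_\w[T_i]\rceil\sim i/\vp$. By Lemma \ref{lem:incr}, for $0\le j\le\sqrt i$ we have $i+j\in I_n$, and $y_{n,i+j}$ is bounded. Since $\Phi^{-1}$ is locally Lipschitz, \eqref{Gexp} gives $y_{n,i+j}-x_{n,i+j}=O(n^{-\beta-\delta})$. Subtracting the case $j=0$, we obtain
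\begin{equation}\label{tooflat}
\max_{0\le j\le\sqrt i}|H(i,i+j)|=O(i^{1/2-\beta-\delta})\qquad\text{as }i\to\infty.
\end{equation}

If $\kappa<4$, the case $j=1$ gives $W_i=O(i^{1/\kappa-\delta})$. This contradicts Lemma \ref{lem:large}(1) with $1/p=1/\kappa-\delta$.

If $\kappa\ge4$, consider
\[
W_a-r(1+W_{a-1})=(\rho_a-r)(1+W_{a-1}).
\]
These are stationary ergodic martingale differences with variance $\Var(\rho_0)E[(1+W)^2]\in(0,\infty)$. Their sum over $0\le a<j$ is $\frac{1-r}2H(0,j)+O_P(1)$. By the martingale CLT \cite{Billingsley}, $H(0,j)/\sqrt j$ has a non-degenerate Gaussian limit. By stationarity,
\[
P\big(|H(i,i+\fl{\sqrt i})|\le i^{1/4-\delta/2}\big)\to0.
\]
By Fatou's lemma, \eqref{tooflat} then has probability zero, which is again a contradiction.
\end{proof}

\appendix
\section{Quenched cumulants of the crossing times}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:cum}]
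For $\theta\le0$ let $f_a=E_\w[e^{\theta\tau_a}]$ and $x=1-e^{-\theta}$. Conditioning on the first step gives
\begin{equation}\label{firststep}
1/f_a+\rho_af_{a-1}=(1+\rho_a)(1-x).
\end{equation}
By \eqref{taumom}, all quenched moments of $\tau_a$ are almost surely finite. So we can write
\[
\log f_a=\mu_ax+\tfrac12\mathsf b_ax^2+\tfrac13\mathsf c_ax^3+o(x^3).
\]
The second and third cumulants of $\tau_a$ are then $\mathsf b_a-\mu_a$ and $2\mathsf c_a-3\mathsf b_a+\mu_a$. Define $\mathsf p_a$ and $\mathsf q_a$ by
\[
\mathsf b_a=\mu_a^2+2\mathsf p_a,\qquad\mathsf c_a=\mu_a^3+3\mu_a\mathsf p_a+3\mathsf q_a.
\]
Comparing the coefficients of $x^2$ and $x^3$ in \eqref{firststep} gives
\[
\mathsf p_a=\rho_a(\mathsf p_{a-1}+\mu_{a-1}^2),\qquad\mathsf q_a=\rho_a(\mathsf q_{a-1}+\mu_{a-1}^3+2\mu_{a-1}\mathsf p_{a-1}).
\]
We iterate these relations. The remainders tend to $0$ in probability, because the sequences are stationary and finite while the products of the $\rho_x$ tend to $0$. Thus $\mathsf p_a,\mathsf q_a\ge0$, and
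\[
\mathsf b_a=\mu_a^2+2\sum_{i<a}\mu_i^2\Pi_{i+1,a},\qquad\mathsf c_a=\sum_{i\le a}\mathsf c_{i,a},
\]
where $\mathsf c_{a,a}=\mu_a^3$ and, for $i<a$,
\[
\mathsf c_{i,a}=3\mu_i^2\Pi_{i+1,a}\Big(\mu_i+\mu_a+2\sum_{i<j<a}\mu_j\Big).
\]

(1) The third cumulant equals
\[
\mu_a(\mu_a-1)(2\mu_a-1)+6(\mu_a-1)\mathsf p_a+6\mathsf q_a\ge2(\mu_a-1)^3=16W_a^3.
\]

(2) Put $\mathsf C_i=\sum_{a\ge i}\mathsf c_{i,a}$ and $B_n=2\sum_{i<n\le a}\mathsf c_{i,a}$. Almost surely $\mu_j\le C(1+|j|)$ for all $j$, and $\Pi_{i+1,a}=\Pi_{i+1,-1}\Pi_{0,a}\le Ce^{-c(a-i)}$ for $i<0\le a$. So $B_0<\infty$. Reordering the sums gives
\[
K_n=2\sum_{i=0}^{n-1}\mathsf C_i+B_0-B_n-\sum_{a=0}^{n-1}(3\mathsf b_a-\mu_a).
\]
For $j>i$ we have $0\le\mu_j-\Pi_{i+1,j}\mu_i\le1+2W_{i+1,j}$. If every such $\mu_j$ in $\mathsf C_i$ is replaced by $\Pi_{i+1,j}\mu_i$, the result is $\mu_i^3(1+3R_{i+1}+3R_{i+1}^2)$. On the other hand, $8Y_i=(\mu_i-1)^3(1+3R_{i+1}+3R_{i+1}^2)$. Hence
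\[
0\le\mathsf C_i-8Y_i\le9\mu_i^2(1+R_{i+1})^2+6\mu_i^2\sum_{j>i}\Pi_{i+1,j}(1+2W_{i+1,j})(1+R_{j+1}).
\]

Let $0<p\le1$ with $E[\rho_0^{2p}]<1$. The Cauchy--Schwarz inequality gives
\[
E\big[\Pi_{i+1,j}^p(1+2W_{i+1,j})^p\big]\le CE[\rho_0^{2p}]^{(j-i)/2}.
\]
The other factors in each term depend on disjoint parts of the environment. So \eqref{Wmom} and subadditivity show that $\mathsf C_i-8Y_i$ has a finite $p$-th moment. The same holds for $\mathsf b_a$. We can therefore take $\zeta_a=2(\mathsf C_a-8Y_a)+3\mathsf b_a+\mu_a$.

(3) The same reordering gives
\[
s_n^2=\sum_{i=0}^{n-1}\big(\mu_i^2(1+2R_{i+1})-\mu_i\big)+O_P(1).
\]
For $k=2$ we have $Y_i=W_i^2(1+2R_{i+1})$. Each summand thus differs from $4Y_i$ by $(1+4W_i)(1+2R_{i+1})-\mu_i$, which is integrable.
\end{proof}

\end{document}
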